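# A continuum of hyperscaling violation exponents from supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known source-free supergravity embeddings of Lorentz invariant, scale covariant metrics in four dimensions realize finitely many values of the hyperscaling violation exponent $\theta$. We show that in eleven-dimensional supergravity, with smooth compact internal spaces, the realized values are dense in the half-line $\theta\le 0$. This is the whole range allowed by the null energy condition and positive specific heat. Moreover, every value in an interval $(\theta_*,0)$ is realized exactly, with four supercharges, on an internal manifold of fixed topology. Null deformations give Schrödinger metrics whose exponents $(z,\theta)$ are dense in a two-dimensional region. We also embed Lifshitz metrics with the hidden Fermi surface value $\theta=1$ for a dense set of $z\in[6,11]$.

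## 1. Introduction

Hyperscaling violation in a $(2+1)$-dimensional field theory is modeled holographically by the Einstein frame metric

$$ds_4^2=r^{-\theta}\Big(-r^{2z}dt^2+\frac{dr^2}{r^2}+r^2(dx^i)^2\Big),\qquad i=1,2. \tag{1.1}$$

The entropy density scales as $T^{(2-\theta)/z}$, and $\theta=1$ gives the logarithmic violation of the area law associated with hidden Fermi surfaces [2]. For $z=1$, the null energy condition and positive specific heat leave the range $\theta\le0$ [3]. Bottom-up actions realize all of this range. We ask how much of it survives in supergravity.

Perlmutter [1] began a classification. At $z=1$ in four dimensions, his stable values are $\theta=-3,-2,-1,-\frac13$. He also constructed infinite families of Schrödinger solutions, in which $z$ varies and $\theta$ is inherited from the parent background. The largest extension we know of is by Bobev, Bomans and Gautason [4], who found 78 backgrounds of $ISO(7)$ gauged supergravity. Five are supersymmetric, with $\theta$ between $-\frac13$ and $-0.14$. Their infinite families change the internal manifold without changing $\theta$, so the list of exponents remains finite.

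For $z\ne1$, the standard embedding with $\theta=1$ is the AdS$_5$ plane wave, which has $z=3$ [5]. Other isolated exponents appear in [6]. Smeared brane sources give further examples, including continuous families [7]. Without sources, a tunable $z$ is known at $\theta=0$ [8].

All of our solutions solve the source-free equations of eleven-dimensional supergravity and have smooth compact internal spaces. We establish the following.

* **A.** At $z=1$, explicit solutions realize a dense subset of $\theta\in(-\infty,0)$, and also of $(9,\infty)$.
* **B.** There is a $\theta_*<0$ such that every $\theta\in(\theta_*,0)$ is realized at $z=1$ with four supercharges.
* **C.** Scale covariant Schrödinger solutions realize a dense subset of a region $\{\theta<0,\ z\ge z_0(\theta)\}$.
* **D.** The metric (1.1) with $\theta=1$ is realized for a dense set of $z\in[6,11]$.

Result A is optimal in the sense that no open interval of the allowed range is missed. Result B shows that $\theta$ is not quantized in classical supergravity, even with supersymmetry.

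In [1], the spectrum of the internal manifold determines $z$. Our main tool is a map from this spectrum to $\theta$. It uses the known solutions for M2-branes with self-dual flux [9,10], in a regime where the flux, rather than the branes, dominates the warp factor. The logarithmic solution of Herzog and Klebanov [11] is the borderline case. That running axions can shift scaling exponents was seen in [4,12]. The new step is to make the shift tunable.

Section 2 derives A and B, section 3 derives C, and section 4 derives D. Section 5 lists open problems. Appendix A contains an eigenvalue estimate and the seven-dimensional field equations.

### 1.1 A prelude on the definition of $\theta$

We follow [1]. Suppose a dilatation acts as $r\to sr$, $x^i\to x^i/s$, rescales the time or lightcone coordinates, and fixes the internal manifold pointwise. Then $\theta$ is defined by

$$ds^2_{11}\to s^{-2\theta/9}\,ds^2_{11}. \tag{1.2}$$

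For metrics conformal to a direct product, this agrees with the $\theta$ of the reduced Einstein frame metric. In section 4 an internal circle scales differently, and there we perform the reduction explicitly.

For a $p$-form we write $|F|^2=\frac1{p!}F_{M\dots}F^{M\dots}$ and $(F^2)_{MN}=\frac1{(p-1)!}F_{M\dots}F_N{}^{\dots}$.

## 2. Lorentz invariant scale covariant metrics

### 2.1 From three-form eigenvalues to $\theta$

Let $ds_8^2$ be Ricci-flat and let $G$ be a closed self-dual four-form on it. For a suitable orientation of $\mathbb R^{1,2}$, the fields

$$ds^2=H^{-2/3}dx_{1,2}^2+H^{1/3}ds_8^2,\qquad F_4=d^3x\wedge dH^{-1}+G \tag{2.1}$$

solve eleven-dimensional supergravity provided that [9,10]

$$\nabla_8^2H=-\tfrac12|G|^2 . \tag{2.2}$$

Special holonomy is not required, because self-duality makes $(G^2)_{mn}$ pure trace. If the eight-manifold is Calabi–Yau and $G$ is a primitive $(2,2)$-form, four supercharges are preserved [9].

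Take the cone $ds_8^2=d\rho^2+\rho^2ds_Y^2$, where $Y$ is a compact connected seven-manifold with $\mathrm{Ric}=6g$. Let $c\neq0$ be a real three-form on $Y$ with

$$dc=\lambda\star_Yc,\qquad 0<\lambda<3,\quad\lambda\ne2. \tag{2.3}$$

Reversing the orientation of $Y$ flips the sign of $\lambda$, so negative eigenvalues serve equally well. The form

$$G=d(\rho^\lambda c)=\lambda\rho^\lambda\Big(\frac{d\rho}{\rho}\wedge c+\star_Yc\Big) \tag{2.4}$$

is closed and self-dual, with $|G|^2=2\lambda^2\rho^{2\lambda-8}|c|^2$. For $H=\rho^{2\lambda-6}h(y)$, equation (2.2) becomes

$$\big[-\nabla_Y^2+4\lambda(3-\lambda)\big]h=\lambda^2|c|^2 . \tag{2.5}$$

The operator on the left is positive, so there is a unique smooth solution. By the strong maximum principle, $h>0$ everywhere.

Setting $r=\rho^{2-\lambda}$, the metric becomes

$$ds^2=r^{-2\theta/9}\,h^{1/3}\Big[\frac{r^2}{h}\,dx_{1,2}^2+\frac{dr^2}{(2-\lambda)^2r^2}+ds_Y^2\Big],\qquad \boxed{\;\theta=-\frac{3\lambda}{2-\lambda}\;} \tag{2.6}$$

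Both terms of $F_4$ scale as $s^{-\theta/3}$, so the whole solution is scale covariant. The range $0<\lambda<2$ maps onto $\theta<0$, and $2<\lambda<3$ maps onto $\theta>9$.

Flux quantization does not restrict $\lambda$ classically. The four-form is exact. The M2 Page charge through $Y$ is independent of $\rho$ but scales as $\rho^{2\lambda}$, so it vanishes.

On the round $S^7$ the smallest nonzero $|\lambda|$ is $4$, so the construction gives nothing for flat transverse space. We need Einstein manifolds with small, adjustable eigenvalues.

### 2.2 Circle bundles: a dense set of exponents

Consider the Einstein spaces $Q^{n_1n_2n_3}$ [13], which are circle bundles over $S^2\times S^2\times S^2$:

$$ds_Y^2=\sigma^2+\sum_{i=1}^3ds^2(S_i^2),\qquad d\sigma=\sum_ip_iJ_i,\quad p_i>0 .$$

Here $S_i^2$ has area form $J_i$ and Gauss curvature $K_i$. The Ricci eigenvalues are $\frac12\sum p_i^2$ along the fibre and $K_i-\frac12p_i^2$ along $S_i^2$. The Einstein condition is therefore

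$$\sum_ip_i^2=12,\qquad K_i=6+\tfrac12p_i^2 . \tag{2.7}$$

The periods of $d\sigma$ are $4\pi p_i/K_i$. We obtain a smooth compact bundle with integer Chern numbers $n_i$ precisely when

$$n_1:n_2:n_3=\frac{p_1}{12+p_1^2}:\frac{p_2}{12+p_2^2}:\frac{p_3}{12+p_3^2}. \tag{2.8}$$

The function $p/(12+p^2)$ is strictly increasing on $(0,\sqrt{12})$. If two distinct points of the octant (2.7) gave the same ratios, one would exceed the other in every coordinate, which is impossible on a sphere. So (2.8) is a continuous injection of the octant into the projective plane, and is therefore open. Hence compact solutions are dense in the octant.

Now take $c=\sigma\wedge\sum b_iJ_i$. With $(i,j,k)$ cyclic,

$$dc=\sum_i(p_jb_k+p_kb_j)\,J_j\wedge J_k,\qquad \star_Y(J_j\wedge J_k)=-\sigma\wedge J_i,$$

where the second equation fixes our orientation. Thus $\star_Yd$ acts on $(b_i)$ as the symmetric matrix with zero diagonal and entries $M_{ij}=-p_k$. Its characteristic equation is

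$$\lambda(12-\lambda^2)=2p_1p_2p_3 . \tag{2.9}$$

A one-parameter subfamily already gives every eigenvalue we need:

$$p_3=\lambda,\qquad p_1=p_2=\sqrt{6-\tfrac12\lambda^2},\qquad c=\sqrt{\frac{2(3-\lambda)}{\lambda}}\;\sigma\wedge(J_1-J_2). \tag{2.10}$$

This solves (2.3). Since $|c|^2=4(3-\lambda)/\lambda$, it solves (2.5) with $h=1$. The metric (2.6) is then conformal to the direct product AdS$_4\times Y$, and it reduces to (1.1) with $z=1$.

By (2.8), $Y=Q^{mmn}$ when

$$\frac nm=\frac{\lambda\,(36-\lambda^2)}{(12+\lambda^2)\sqrt{24-2\lambda^2}} . \tag{2.11}$$

The right side is strictly increasing, because $p_3$ increases and $p_1$ decreases with $\lambda$. It equals $0$, $1$ and $27/(7\sqrt6)$ at $\lambda=0,2,3$.

Equations (2.6) and (2.11) therefore define a homeomorphism from $0<n/m<1$ onto $\theta<0$, and another from $1<n/m<27/(7\sqrt6)$ onto $\theta>9$. Every rational $n/m$ in these intervals gives a solution. This proves A.

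As an example, $\lambda=\frac29$ gives $\theta=-\frac38$ on $Q^{671,671,91}$.

### 2.3 Cubic threefolds: a supersymmetric continuum

Let $X\subset\mathbb{CP}^4$ be a smooth cubic threefold. It admits a Kähler–Einstein metric [14], which we normalize to $\mathrm{Ric}=8g$, with Kähler form $J$. The corresponding cubic cone in $\mathbb C^5$ is a Calabi–Yau fourfold, whose link is the smooth Sasaki–Einstein manifold

$$ds_Y^2=\sigma^2+ds_X^2,\qquad d\sigma=2J .$$

The cone has Kähler form $\rho\,d\rho\wedge\sigma+\rho^2J$, and $d^c\rho=\rho\sigma$, where $d^c=i(\bar\partial-\partial)$.

Suppose a real two-form $\omega\ne0$ on $X$ is an eigenform of the Hodge Laplacian,

$$\Delta\omega=\delta\,\omega,\qquad0<\delta<8 . \tag{2.12}$$

We first show that $\omega$ is coclosed, primitive and of type $(1,1)$. The Weitzenböck formulas give $\Delta=\nabla^\dagger\nabla+8$ on one-forms and $\Delta=\nabla^\dagger\nabla+16$ on $(2,0)$-forms. The Laplacian commutes with $d$, with $d^\dagger$, with the type decomposition and with the contraction $\Lambda$ by $J$. Hence $d^\dagger\omega$, $d\Lambda\omega$ and $\omega^{2,0}$ all vanish. The constant $\Lambda\omega$ then vanishes because $\delta\ne0$.

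The Kähler identities now give

$$\Lambda d\omega=\Lambda d^c\omega=0,\qquad\Lambda dd^c\omega=-\delta\omega,\qquad\Lambda(J\wedge\omega)=\omega . \tag{2.13}$$

Pull $\omega$ back to the cone and define

$$G=dd^c(\rho^\lambda\omega)=d(\rho^\lambda c),\qquad c=\lambda\,\sigma\wedge\omega+d^c\omega . \tag{2.14}$$

This is a real, closed $(2,2)$-form. Explicitly,

$$G=\rho^\lambda\Big[\lambda^2\frac{d\rho}\rho\wedge\sigma\wedge\omega+2\lambda J\wedge\omega+dd^c\omega+\lambda\frac{d\rho}\rho\wedge d^c\omega-\lambda\,\sigma\wedge d\omega\Big].$$

By (2.13), its contraction with the Kähler form of the cone is $\rho^{\lambda-2}(\lambda^2+2\lambda-\delta)\,\omega$. So $G$ is primitive if

$$\lambda=\sqrt{1+\delta}-1\in(0,2).$$

A primitive $(2,2)$-form on a Kähler fourfold is self-dual, so $c$ obeys (2.3). Section 2.1 then gives a solution with four supercharges and

$$\theta=-3\,\frac{\sqrt{1+\delta}-1}{3-\sqrt{1+\delta}} . \tag{2.15}$$

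It remains to find eigenvalues in the range (2.12). Let $\delta_1(X)$ be the lowest nonzero eigenvalue of $\Delta$ on two-forms. We need two facts.

* **$\delta_1$ is continuous in the coefficients of the cubic.** Smooth cubic threefolds have no holomorphic vector fields. The Kähler–Einstein metric is therefore unique [15], and it varies smoothly by the implicit function theorem. Since $b_2(X)=1$, $\delta_1$ is always the second eigenvalue counted with multiplicity, and this is continuous in the metric.
* **$\inf_X\delta_1(X)=0$.** We prove this in appendix A.1 by letting $X$ approach a nodal cubic. The smooth locus of that cubic has extra two-form cohomology, which becomes nearly harmonic on the smoothing.

The smooth cubics form the complement of a hypersurface in $\mathbb{CP}^{34}$, which is connected. So the range of $\delta_1$ contains an interval $(0,\delta_*)$, and we may take $\delta_*<8$. By (2.15), every $\theta$ in an interval $(\theta_*,0)$ occurs. The links $Y$ are all diffeomorphic. This proves B.

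### 2.4 Comments

The solutions with $\theta<0$ have an explicit IR completion. Equation (2.2) is linear in $H$, so we may add M2-branes at the tip:

$$H=\frac{L^6}{\rho^6}+h(y)\,\rho^{2\lambda-6}. \tag{2.16}$$

This is an exact flow from (2.6) in the UV to AdS$_4\times Y$ in the IR. For the cubic cones it is supersymmetric throughout. The curvature radius grows as $\rho^{\lambda/3}$ in the UV, so for fixed $Y$ and large $L$ the curvature invariants are small along the whole flow.

The AdS radial coordinate is proportional to $\rho^2$. The flux therefore sources a pseudoscalar operator of dimension $\Delta_{\mathcal O}=3+\lambda/2$, as in the dictionary of [11], and

$$\theta=-3\,\frac{\Delta_{\mathcal O}-3}{4-\Delta_{\mathcal O}},\qquad3<\Delta_{\mathcal O}<4 .$$

This explains why $\theta$ need not be rigid. It is set by an unprotected operator dimension, which in section 2.3 varies with the complex structure of $X$.

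## 3. Schrödinger metrics with tunable exponents

We use the null deformation of [16], applied to scale covariant backgrounds in [1]. Take a solution with metric $2e^{2A}dx^+dx^-+ds_\perp^2$ whose fields are all invariant under translations and boosts of $x^\pm$. Replace $dx^-$ by $dx^-+\frac12\Phi\,dx^+$, with $\Phi$ independent of $x^\pm$.

Each term of a form field contains either $dx^+\wedge dx^-$ or neither differential, so the forms and their Hodge duals are unchanged. The only new condition is the $(++)$ Einstein equation,

$$\Box\Phi=0. \tag{3.1}$$

For (2.1) and $\Phi$ a function on the cone, this says that $\Phi$ is harmonic there. Take $\Phi=\rho^\nu q(y)$, where $-\nabla_Y^2q=\mu q$ and $\nu=\sqrt{9+\mu}-3$. On the spaces of section 2.2, $|c|^2$ is constant and we normalize it so that $h=1$. Then

$$ds^2=r^{-2\theta/9}\Big[r^{2z}q\,(dx^+)^2+2r^2dx^+dx^-+r^2dx^2+\frac{dr^2}{(2-\lambda)^2r^2}+ds_Y^2\Big], \tag{3.2}$$

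$$z=1+\frac{3-\theta}{12}\big(\sqrt{9+\mu}-3\big). \tag{3.3}$$

This is the warped class of scale covariant Schrödinger metrics of [1]. We choose $q$ to be a spherical harmonic on $S_3^2$, so that $\mu=\ell(\ell+1)K_3$.

The two free parameters in (2.7) let us vary $\mu$ at fixed $\theta$. Fix $\lambda\in(0,2)$ and take any $p_3\in[\lambda,2]$. Equations (2.7) and (2.9) become

$$p_1^2+p_2^2=12-p_3^2,\qquad2p_1p_2=\lambda(12-\lambda^2)/p_3 .$$

They have positive solutions because $p(12-p^2)$ is increasing on $(0,2)$. Hence $\mu$ sweeps out the interval $\ell(\ell+1)\,[\,6+\frac12\lambda^2,\ 8\,]$. The intervals for $\ell$ and $\ell+1$ overlap once

$$\ell\ge\ell_0=\Big\lceil\frac{2(12+\lambda^2)}{4-\lambda^2}\Big\rceil .$$

Let $z_0(\theta)$ be the value of (3.3) at $\mu=\ell_0(\ell_0+1)(6+\frac12\lambda^2)$. Every pair with $\theta<0$ and $z\ge z_0(\theta)$ is attained by a local solution.

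The root $\lambda\in(0,2)$ of (2.9) and the eigenvalue $\mu$ are continuous in the $p_i$, and compact $Y$ are dense in the octant. This proves C.

## 4. Lifshitz metrics with hidden Fermi surfaces

### 4.1 Fixing $\theta=1$

Suppose a compactification to five dimensions has the Einstein frame metric

$$ds_5^2=2r^{2\gamma}dx^+dx^-+r^2(dx^i)^2+\frac{dr^2}{r^2},\qquad i=1,2, \tag{4.1}$$

with an $r$-independent internal metric and boost invariant fluxes. Equation (3.1) reads $\partial_r(r^{2\gamma+3}\partial_r\Phi)=0$, and is solved by $\Phi=r^{-2\gamma-2}$. The deformed metric is

$$ds_5^2=r^{-2}\big(dx^++r^{2\gamma+2}dx^-\big)^2-r^{4\gamma+2}(dx^-)^2+r^2(dx^i)^2+\frac{dr^2}{r^2}.$$

The direction $x^+$ is now spacelike. Compactify it and set $t=x^-$. Passing to the four-dimensional Einstein frame multiplies the last three terms by the radius $r^{-1}$ of the circle. The result is (1.1) with

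$$\theta=1,\qquad z=2\gamma+1 . \tag{4.2}$$

For $\gamma=1$ this is the AdS plane wave [5]. Since $\theta=1$ for every $\gamma$, it suffices to embed (4.1) with tunable $\gamma$.

### 4.2 Top-down: M5-branes on a Riemann surface

We work in seven-dimensional $SO(5)$ gauged supergravity with coupling $g$, in the conventions of [17]. Its bosonic fields are the metric, gauge fields $A^{IJ}$, three-forms $S^I$ and a positive unimodular matrix $T_{IJ}$. Every solution uplifts on $S^4$ to eleven dimensions [18], with

$$ds_{11}^2=w^{1/3}ds_7^2+g^{-2}w^{-2/3}\,T^{-1}_{IJ}D\mu^ID\mu^J,\qquad w=T_{IJ}\mu^I\mu^J>0,\quad\mu^I\mu^I=1 .$$

Let $\Sigma$ be a surface of constant curvature $K$, with frame $e^a$ and spin connection $\omega^{12}$. We combine the twist of [19] with a three-form ansatz like that of [17]. A second magnetic flux supplies a free parameter, as in [8]. With constants $\chi,u,v>0$ and $\gamma>1$, we take

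$$\begin{aligned}
ds_7^2&=ds_5^2+ds_\Sigma^2,\qquad T=\chi\,\mathrm{diag}(1,1,u,u,v),\qquad\chi^5u^2v=1,\\
gA^{12}&=\omega^{12},\qquad gF^{34}=m^2ub\;\mathrm{vol}_\Sigma,\qquad K=m^2\kappa,\qquad m=g\chi,\\
S^a&=\sqrt{\frac{2(\gamma-1)}{\chi}}\Big(r^{2\gamma}dx^+\wedge dx^-\wedge e^a+\sqrt\gamma\,r^2dx^1\wedge dx^2\wedge\epsilon^{ab}e^b\Big).
\end{aligned} \tag{4.3}$$

Here $ds_5^2$ is (4.1), $a=1,2$, and all other components vanish. Define

$$s=\frac{(\gamma+1)^2}{4\gamma}=\frac{(z+1)^2}{8(z-1)} .$$

Appendix A.2 shows that all field equations hold if $m=2\sqrt\gamma$, which fixes the unit of length, and

$$u=\frac sv+\frac v2-1,\qquad b^2=(2-v)\Big(v+2-\frac{2s}v\Big),\qquad\kappa=3s+3-\frac{4s}v-2v-\frac{v^2}2, \tag{4.4}$$

$$f(s,v)\equiv\kappa^2-\Big(6s+2-\frac{4s}v-4v\Big)=0 . \tag{4.5}$$

**Existence.** The range $6\le z\le11$ corresponds monotonically to $\frac{49}{40}\le s\le\frac95$. In this range,

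$$f(s,\tfrac43)=\tfrac{295}{81}-3s<0,\qquad f(s,2)=s^2-10s+15>0 .$$

So (4.5) has a root $v\in(\frac43,2)$. At any such root, $u\ge\sqrt{2s}-1>0$. Also $b^2>0$, because $v+2-2s/v>\frac{10}3-\frac{27}{10}$. Finally,

$$\kappa\le\tfrac{42}5-\Big(\frac{36}{5v}+2v\Big)-\tfrac89\le\tfrac{42}5-2\sqrt{\tfrac{72}5}-\tfrac89<0 .$$

Thus a real solution with hyperbolic $\Sigma$ exists for every $z\in[6,11]$.

**Compactness.** If $\Sigma$ is compact of genus $\mathfrak g$, Gauss–Bonnet gives

$$\frac g{2\pi}\int_\Sigma F^{34}=(2\mathfrak g-2)\,\zeta,\qquad\zeta=\frac{ub}{|\kappa|}.$$

Whenever $\zeta$ is rational, we can choose $\mathfrak g$ so that this is an even integer. The $S^4$ bundle over $\Sigma$ is then smooth and spin. The M5 charge is quantized by choosing the overall scale.

We must check that rational values of $\zeta$ occur densely. As a quadratic in $s$, $f$ has discriminant

$$4v^{-2}\,(9v^4-18v^3+5v^2+16v-12).$$

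This has a simple zero at $v=1$, so it is not a square, and the curve $f=0$ is irreducible. On this curve $\zeta^2$ is a rational function. It vanishes at $v=2$, where $\kappa=2\pm\sqrt{10}\ne0$, and it is nonzero on our solutions. It is therefore nonconstant and takes each value finitely often.

Over any subinterval of $[6,11]$, our solutions form an infinite semialgebraic subset of the curve, so they contain an arc. Along that arc $\zeta$ is continuous and nonconstant, so it takes a rational value.

Applying the null deformation of section 4.1 in seven dimensions and uplifting proves D.

## 5. Discussion and open problems

The classification begun in [1] was motivated by the idea that supergravity might constrain the possible exponents. For Lorentz invariant theories in $2+1$ dimensions, the classical equations with a smooth compact internal space exclude no open interval of the allowed range. Adding supersymmetry does not make the set of exponents discrete.

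Stability may be more restrictive, and we have not analyzed it. We claim supersymmetry only in section 2.3. The function $q$ in (3.2) changes sign, as it does in the spin-2 solutions of [1], and this can signal an instability [20].

Our proof of B gives no value for $\theta_*$. If $\delta_1\ge8$ for a single smooth cubic, the same argument realizes every $\theta<0$ supersymmetrically. This could be tested numerically on the Fermat cubic.

We have not constructed black branes in these backgrounds, or treated bulk dimensions above four. The pair $(z,\theta)=(\frac32,1)$ singled out in [2] also lies outside our family.

## Appendix A. Details of the constructions

### A.1 Small eigenvalues on cubic threefolds

Let $X_0$ be the Segre cubic, $\sum_{i=0}^5z_i=\sum_{i=0}^5z_i^3=0$. Its singularities are ten nodes. It has a small resolution given by $\mathbb{CP}^3$ blown up at five general points, in which the ten lines joining pairs of points are contracted to the nodes [21]. Removing curves of real codimension four does not change $H^2$. So the smooth locus $X_0^{\rm reg}$ has $b_2=6$.

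We use three published results.

1. Cubic threefolds that are smooth or have only nodes are K-stable and admit Kähler–Einstein metrics ([14], Corollary 1.2).
2. In a $\mathbb Q$-Gorenstein smoothing of a K-polystable Fano variety with discrete automorphism group, the Kähler–Einstein metrics converge to that of the central fibre in the sense of Donaldson and Sun ([22], Theorem 1.1). In particular, there is a sequence of smooth cubics $X_j$ such that any relatively compact open set in $X_0^{\rm reg}$ embeds in $X_j$ for large $j$, with the pulled back metrics converging smoothly.
3. The tangent cone of such a limit at a node is the conifold [23], and the metric approaches the cone metric at a polynomial rate ([24], Theorem 1.1 and its corollary for isolated singularities). We need only that near each node it is uniformly equivalent to $d\xi^2+\xi^2ds^2(T^{1,1})$.

Choose closed forms $\beta_1,\dots,\beta_6$ representing a basis of $H^2(X_0^{\rm reg})$. A punctured neighborhood of a node retracts onto $T^{1,1}$. After adding exact forms, we may therefore assume that near each node the $\beta_a$ are pulled back from $T^{1,1}$. Then $|\beta_a|\le C\xi^{-2}$.

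By Poincaré duality, there are closed, compactly supported four-forms $\tau_a$ on $X_0^{\rm reg}$ with $\int\beta_a\wedge\tau_b=\delta_{ab}$.

Let $\varphi_\epsilon$ be a cutoff that vanishes for $\xi\le\epsilon^2$, equals one outside the regions $\xi\le\epsilon$, and obeys $|d\varphi_\epsilon|\le2/(\xi|\log\epsilon|)$. Take $\epsilon$ small enough that $\varphi_\epsilon=1$ on the supports of the $\tau_a$. For $\beta=\sum k_a\beta_a$ with $\sum k_a^2=1$,

$$\|d(\varphi_\epsilon\beta)\|^2\le\frac C{\log^2\epsilon}\int_{\epsilon^2}^\epsilon\xi^{-2}\,\xi^{-4}\,\xi^5\,d\xi=\frac C{|\log\epsilon|}. \tag{A.1}$$

Fix $\epsilon$. Transplant $\varphi_\epsilon\beta$ and the $\tau_a$ to $X_j$, extending them by zero. Take $j$ large enough that all norms change by at most a factor of two.

Since $b_2(X_j)=1$, we can choose the unit vector $(k_a)$ so that $\varphi_\epsilon\beta$ is orthogonal to the harmonic two-forms on $X_j$. Its Hodge decomposition is then $\varphi_\epsilon\beta=d\alpha+\psi$, with $\psi$ coexact.

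The $\tau_a$ are closed on $X_j$, so $\int\psi\wedge\tau_a=k_a$. By Cauchy–Schwarz, $\|\psi\|$ is bounded below by a positive constant independent of $\epsilon$ and $j$. Since $d\psi=d(\varphi_\epsilon\beta)$, the variational principle and (A.1) give

$$\delta_1(X_j)\le\frac{\|d\psi\|^2}{\|\psi\|^2}\le\frac{C'}{|\log\epsilon|},$$

with $C'$ independent of $\epsilon$. Hence $\inf_X\delta_1(X)=0$.

### A.2 Seven-dimensional field equations

The Lagrangian is [17]

$$\begin{aligned}
\mathcal L={}&(R-V)\star1-\tfrac14\mathrm{tr}\big(T^{-1}{\star DT}\wedge T^{-1}DT\big)-\tfrac14T^{-1}_{IK}T^{-1}_{JL}\,{\star F^{IJ}}\wedge F^{KL}-\tfrac12T_{IJ}\,{\star S^I}\wedge S^J\\
&+\tfrac1{2g}S^I\wedge DS^I-\tfrac1{8g}\epsilon_{IJKLM}S^I\wedge F^{JK}\wedge F^{LM}+\tfrac1g\Omega_7 .
\end{aligned}$$

Here $V=\frac12g^2\big(2\,\mathrm{tr}\,T^2-(\mathrm{tr}\,T)^2\big)$, and $\Omega_7$ is a Chern–Simons form whose variation is cubic in $F$. On the ansatz (4.3),

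$$V=m^2\hat V,\qquad\hat V=\tfrac12v^2-4u-2v-2uv .$$

**Gauge fields.** Each of $DT$, $D{\star F}$, $F\wedge F$, $F\wedge DS$ and $S^I\wedge S^J$ vanishes. So the Yang–Mills equations hold.

**Three-forms.** Their equation reduces to $DS^a=m\star S^a$. Write $U=r^{2\gamma}dx^+\wedge dx^-$, $W=r^2dx^1\wedge dx^2$ and $\tilde e^a=\epsilon^{ab}e^b$. The twist gives $De^a=D\tilde e^a=0$. With volume form $\frac{dr}r\wedge U\wedge W\wedge e^1\wedge e^2$,

$$\star(U\wedge e^a)=\frac{dr}r\wedge W\wedge\tilde e^a,\qquad\star(W\wedge\tilde e^a)=\frac{dr}r\wedge U\wedge e^a .$$

The two components of the equation are $2\gamma=m\sqrt\gamma$ and $2\sqrt\gamma=m$. Both give $m=2\sqrt\gamma$.

**Einstein equations.** Let $\hat F$ denote the pair $(F^{12}/\chi,\ F^{34}/\chi u)$ and let $\hat S^a=\sqrt\chi\,S^a$, with sums over components understood. Then

$$|\hat F|^2=m^2(\kappa^2+b^2),\qquad|\hat S|^2=4(\gamma-1)^2=m^2E,\qquad E=4(s-1).$$

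The Einstein equations are

$$R_{MN}=\tfrac12(\hat F^2)_{MN}+\tfrac12(\hat S^2)_{MN}+\Big(\tfrac15V-\tfrac1{10}|\hat F|^2-\tfrac15|\hat S|^2\Big)g_{MN}.$$

With one index raised, all tensors are diagonal:

| direction | Ricci | $\hat S^2$ | $\hat F^2$ |
|---|---|---|---|
| $r$ | $-2(\gamma^2+1)$ | $0$ | $0$ |
| $x^\pm$ | $-2\gamma(\gamma+1)$ | $-4(\gamma-1)$ | $0$ |
| $x^i$ | $-2(\gamma+1)$ | $4\gamma(\gamma-1)$ | $0$ |
| $\Sigma$ | $m^2\kappa$ | $2(\gamma-1)^2$ | $m^2(\kappa^2+b^2)$ |

The $x^\pm$ and $x^i$ equations reduce identically to the $r$ equation. Using $2(\gamma^2+1)=\frac12m^2(E+2)$, the $r$ and $\Sigma$ equations become

$$3E+10=\kappa^2+b^2-2\hat V,\qquad\kappa=-1-\tfrac14E+\tfrac12(\kappa^2+b^2). \tag{A.2}$$

**Scalars.** The sources for $T$ are diagonal and invariant under $SO(2)\times SO(2)$, so there are two independent equations. They extremize $V+\frac12|\hat F|^2+\frac12|\hat S|^2$ over the two repeated eigenvalues of $T$, at fixed $F$, $S$ and $\det T$:

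$$\kappa^2=\tfrac12E+2(v-1)(2u-v),\qquad b^2=2(v-u)(2-v). \tag{A.3}$$

**Solution.** Inserting (A.3) into the first equation of (A.2) gives $E=4uv-2v^2+4v-4$. This is the formula for $u$ in (4.4). Equations (A.3) then become (4.5) and the formula for $b^2$. Their sum is

$$\kappa^2+b^2=8s+6-\frac{8s}v-4v-v^2 .$$

The second equation of (A.2) now gives the formula for $\kappa$. Thus (A.2) and (A.3) are equivalent to (4.4) and (4.5).
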